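\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb E\left[#1\right]}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the forbidden submatchings theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Delcourt and Postle proved that a bipartite hypergraph with small codegrees, whose degrees are slightly larger on one side, has many disjoint matchings that cover this side and avoid a given family of forbidden submatchings. Their theorem implies that approximate Steiner systems of high girth exist for all parameters. We give a short proof of the theorem at full strength, whose only probabilistic tools are the Chernoff bound and the Lov\'asz Local Lemma. One application of the Local Lemma, supported by a count of cycles, yields a subhypergraph in which the vertices and the forbidden submatchings together form no short cycle. There, each quantity that a nibble has to control is a sum of independent random variables.
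\end{abstract}

\section{Introduction}

\subsection{High Girth Steiner Systems}

A family of $q$-subsets of $[n]$, called \emph{blocks}, is a \emph{partial $(n,q,r)$-Steiner system} if no $r$-set lies in two blocks. There can be at most $\binom nr/\binom qr$ blocks, and R\"odl~\cite{R85} invented the nibble to show that this bound is asymptotically attained. In 1973, Erd\H{o}s~\cite{E73} asked for triple systems that attain the bound and have high girth, meaning that a few blocks never crowd into too few points. Approximate solutions were found by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO20} and by Bohman and Warnke~\cite{BW19}, and an exact solution by Kwan, Sah, Sawhney, and Simkin~\cite{KSSS}. For general parameters, Delcourt and Postle~\cite{DP} and, independently, Glock, Joos, Kim, K\"uhn, and Lichev~\cite{GJKKL} proved the following.

\begin{thm}\label{thm:Steiner}
Given integers $q>r\ge2$ and $g\ge2$, there is $\gamma>0$ such that, for every large $n$, some partial $(n,q,r)$-Steiner system has at least $(1-n^{-\gamma})\binom nr/\binom qr$ blocks, any $i$ of which span more than $i(q-r)+r$ points whenever $2\le i\le g$.
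\end{thm}

Both papers deduce this from a general theorem on matchings that avoid prescribed submatchings. Such theorems have since become a standard tool, for instance in the proof of the exact version of Theorem~\ref{thm:Steiner} in~\cite{DP24}, but their proofs are long. Our purpose is to give a short proof of the general theorem of Delcourt and Postle.

\subsection{Main Result}

Throughout, $G$ is a finite hypergraph, possibly with parallel edges, which we regard as distinct. It is \emph{$r$-bounded} if no edge has more than $r$ vertices. We write $G=(A,B)$, and call $G$ \emph{bipartite}, if $A$ and $B$ partition $V(G)$ and each edge has exactly one vertex in $A$. A matching is \emph{$A$-perfect} if it covers $A$.

A \emph{configuration hypergraph} for $G$ is a hypergraph $H$ on the vertex set $E(G)$, without repeated edges, each of whose edges is a matching of $G$ of size at least two. We call the edges of $H$ \emph{configurations} and reserve the word \emph{edge} for $G$. A set of edges is \emph{$H$-avoiding} if it contains no configuration. The following definition collects the hypotheses of~\cite{DP}.

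\begin{definition}
We say that $(G,H)$ is \emph{$(D,\alpha,\beta)$-bounded} if all of the following hold.
\begin{itemize}
\item[(C1)] Any two vertices lie together in at most $D^{1-\beta}$ edges.
\item[(C2)] For $i\ge2$, each edge lies in at most $\alpha D^{i-1}\log D$ configurations of size $i$.
\item[(C3)] For $2\le j<i$, any $j$ edges lie together in at most $D^{i-j-\beta}$ configurations of size $i$.
\item[(C4)] For each edge $e$ and vertex $v\notin e$, at most $D^{1-\beta}$ edges $f\ni v$ satisfy $\{e,f\}\in E(H)$.
\item[(C5)] For distinct edges $e,e'$, at most $D^{1-\beta}$ edges $f$ satisfy $\{e,f\},\{e',f\}\in E(H)$.
\end{itemize}
\end{definition}

Here is the theorem that we prove. It is the most general result of~\cite{DP}.

\begin{thm}[Delcourt and Postle~{\cite[Theorem 1.16]{DP}}]\label{thm:Main}
Given integers $r,g\ge2$ and $\beta\in(0,1)$, there is $\alpha>0$ such that the following is true for all sufficiently large $D$.

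Let $G=(A,B)$ be an $r$-bounded bipartite hypergraph with a $g$-bounded configuration hypergraph $H$ such that $(G,H)$ is $(D,\alpha,\beta)$-bounded. If the degrees in $A$ are at least $(1+D^{-\alpha})D$ and the degrees in $B$ are at most $D$, then $G$ has $\lceil D\rceil$ pairwise edge-disjoint $H$-avoiding $A$-perfect matchings.
\end{thm}

Our proof gives $\alpha=\beta/(3000\,rg\,2^g)$. As in~\cite{DP}, the number of vertices is unrestricted.

We recall from~\cite{DP} how the coloring version and Theorem~\ref{thm:Steiner} follow. Given lists of colors $L(e)$ for $e\in E(G)$, let $G_L$ have as vertices the edges of $G$ and the pairs $(v,c)$, where $v\in V(G)$ and $c$ is a color. Give it an edge
\[
e_c:=(e\times\{c\})\cup\{e\}\qquad\text{for each } e\in E(G) \text{ and } c\in L(e).
\]
Let $H_L$ consist of the sets $\{e_c:e\in S\}$ with $S\in E(H)$ and $c\in\bigcap_{e\in S}L(e)$. The $H_L$-avoiding matchings of $G_L$ correspond to the partial colorings of $E(G)$ from the lists in which each color class is an $H$-avoiding matching.

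If $(G,H)$ is $(D,\alpha,\beta)$-bounded and $D\ge1$, then so is $(G_L,H_L)$. Indeed, each color carries a copy of a part of $(G,H)$, and a new vertex $e$ lies in at most one edge of each color, so the counts in (C1) and (C4) that involve it are at most one.

\begin{cor}\label{cor:List}
Given integers $r,g\ge2$ and $\beta\in(0,1)$, there is $\alpha>0$ such that the following is true for all sufficiently large $D$. Let $G$ be $r$-bounded with maximum degree at most $D$, let $H$ be $g$-bounded, and let $(G,H)$ be $(D,\alpha,\beta)$-bounded. If each edge has a list of at least $(1+D^{-\alpha})D$ colors, then $E(G)$ can be colored from the lists so that each color class is an $H$-avoiding matching. There are even $\lceil D\rceil$ such colorings, no two of which agree on any edge.
\end{cor}

\begin{proof}[Proof (assuming Theorem~\ref{thm:Main})]
Apply the theorem to $(G_L,H_L)$, with $r+1$ for $r$ and $A=E(G)$.
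\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Steiner}]
Let the vertices of $G$ be the $r$-subsets of $[n]$, and view each $q$-set as the edge formed by its $r$-subsets. Then $G$ is $D$-regular with $D=\binom{n-r}{q-r}$, and its codegrees are $O(n^{q-r-1})$. Call a family of $i\ge2$ sets of size $q$ \emph{dense} if it spans at most $i(q-r)+r$ points. Two edges form a dense family exactly when they intersect. Let $H$ consist of the inclusion-minimal dense families of sizes $3,\dots,g$, all of which are matchings.

An edge lies in $O(n^{(i-1)(q-r)})=O(D^{i-1})$ configurations of size $i$. For $2\le j<i$, any $j$ members of such a configuration span more than $j(q-r)+r$ points, so $j$ given edges lie in $O(n^{(i-j)(q-r)-1})$ of them. Thus $(G,H)$ is $(D,\alpha,\frac1{2(q-r)})$-bounded for any fixed $\alpha>0$ and large $n$. Corollary~\ref{cor:List} splits $E(G)$ into $\lceil(1+D^{-\alpha})D\rceil$ matchings that avoid $H$. Since $\binom nq/D=\binom nr/\binom qr$, the largest of them is the desired system.
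\end{proof}

\subsection{Relation to Other Work}

The closest earlier proof is the original one~\cite{DP}, and we keep its plan: sparsify, run a nibble that widens the gap between the degrees in $A$ and in $B$, and finish with the Local Lemma. The equalizing coins and the idea of tracking one weighted configuration degree also come from there, and Lemma~\ref{lem:Cycles} below is a variant of \cite[Lemma 7.3]{DP}. Most of the work in~\cite{DP} goes into concentration, for which a new form of Talagrand's inequality with exceptional outcomes is proved and then applied in several layers. Two changes remove this work.

First, we \emph{forbid} short cycles, where~\cite{DP} deletes them. Deletion requires an upper tail bound on the number of edges lost at each vertex. To forbid the cycles, we make each of them a bad event for the Local Lemma, and then we only have to count them.

Second, since forbidding cycles is so cheap, we forbid more of them. In~\cite{DP} only $H$ is given girth five, while $G$ keeps polylogarithmic codegrees. We exclude all short cycles formed by vertices and configurations together. The variables in the nibble then become exactly independent. A wasteful procedure and a multiplicative weight on configurations keep the remaining calculation to a few lines, and no regularization is needed.

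Several ingredients have a longer history. Duke, Lefmann, and R\"odl~\cite{DLR} used random sampling to reach the high girth setting of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS}. Loh and Sudakov~\cite{LS} sparsified before a nibble to find independent transversals. Forbidding short cycles in a random subgraph by the Local Lemma is a known device for graphs; see~\cite{FKP,Kun}. Tree-like neighborhoods underlie Spencer's analysis of random packings~\cite{S95}. Wasteful procedures and equalizing coins are standard in coloring~\cite{MR}, where Kahn's theorem~\cite{K96} is the model for Corollary~\ref{cor:List}. Our bound on configuration degrees is the disjointness argument of Erd\H{o}s and Tetali~\cite{ET}.

The other approach to such theorems analyzes a random greedy process~\cite{GJKKL}, and was extended by Joos, Mubayi, and Smith~\cite{JMS} to cover a prescribed vertex set. It bounds the number of vertices in terms of $D$, but it also gives pseudorandomness properties that we do not address. Nor do we treat the later version with reserves used in~\cite{DP24}, or reproduce the particular constants stated in~\cite{DP} for the special case of girth five.

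\subsection{Notation}

Logarithms are natural and $[n]=\{1,\dots,n\}$. From now on $r$, $g$ and $\beta$ are fixed, and implicit constants depend only on them. A \emph{pair} $(G,H)$ consists of an $r$-bounded bipartite hypergraph $G=(A,B)$ and a $g$-bounded configuration hypergraph for it. The pair is \emph{solvable} if $G$ has an $H$-avoiding $A$-perfect matching. The \emph{subpair} induced by $W\subseteq E(G)$ keeps all vertices, the edges in $W$, and the configurations contained in $W$. If a subpair is solvable, then so is the pair.

\subsection{Outline of Paper}

Section~\ref{s:Outline} reduces Theorem~\ref{thm:Main} to three lemmas. Section~\ref{s:Tools} records the two probabilistic tools. The lemmas are proved in Sections~\ref{s:Iter}, \ref{s:Finish} and~\ref{s:Sparse}.

\section{Outline of Proof}\label{s:Outline}

\begin{definition}
The \emph{links} of a pair $(G,H)$ are its vertices and its configurations. The \emph{incidence graph} $I$ is the bipartite graph between edges and links in which each edge is joined to its vertices and to the configurations containing it. A cycle of $I$ is \emph{short} if its length is at most $12$.
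\end{definition}

The nibble runs at a scale $d$, which will be a small power of $D$. Set
\[
\delta:=d^{-1/(40r)},\qquad \eps:=d^{-1/10},\qquad \eta:=\eps^{3/2}.
\]
Its progress is measured by a parameter $\tau\ge1$, through the functions
\[
s(\tau):=\frac1{1+\delta\tau}\qquad\text{and}\qquad w(\tau):=\frac{\log(1/\delta)}{\tau}.
\]

\begin{definition}
A pair is \emph{$(\ell,\tau)$-good} if its incidence graph has no short cycle and
\begin{itemize}
\item[(G1)] each vertex in $A$ has degree at least $\ell$,
\item[(G2)] each vertex in $B$ has degree at most $s(\tau)\ell$, and
\item[(G3)] each edge $e$ satisfies $\sum_{S\in E(H):\,e\in S}(2/\ell)^{|S|-1}\le w(\tau)$.
\end{itemize}
\end{definition}

The three lemmas produce a good pair, increase $\tau$, and solve the pair once $\tau$ is large.

\begin{lem}[Sparsification]\label{lem:Sparse}
Let $\alpha=\beta/(1680\,rg\,2^g)$, let $D$ be large, and let $d=D^{\beta/(7g)}$. Let $(G,H)$ be a $(D,\alpha,\beta)$-bounded pair in which no configuration contains another. If the degrees in $A$ are at least $(1+D^{-\alpha})D$ and those in $B$ are at most $D$, then some subpair is $(d,1)$-good.
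\end{lem}

\begin{lem}[Iteration]\label{lem:Iter}
Let $d$ be large, let $\sqrt d\le\ell\le d$ and $1\le\tau\le\delta^{-2}$, and put
\[
\ell':=(1-\eta)\bigl(1-\eps(r+w(\tau))\bigr)\ell,\qquad \tau':=(1+\eps/3)\tau .
\]
For every $(\ell,\tau)$-good pair $(G,H)$ there is an $(\ell',\tau')$-good pair whose solvability implies that of $(G,H)$.
\end{lem}

\begin{lem}[Finishing]\label{lem:Finish}
If $d$ is large, $\ell>0$ and $\tau\ge\delta^{-2}$, then every $(\ell,\tau)$-good pair is solvable.
\end{lem}

Granting these, we first find one matching.

\begin{proposition}\label{prop:One}
Let $\alpha=\beta/(1680\,rg\,2^g)$ and let $D$ be large. A $(D,\alpha,\beta)$-bounded pair is solvable if its degrees are at least $(1+D^{-\alpha})D$ in $A$ and at most $D$ in $B$.
\end{proposition}

\begin{proof}
Discard every configuration that contains another; this does not change which sets are $H$-avoiding. By Lemma~\ref{lem:Sparse}, it is enough to solve a $(d,1)$-good pair.

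Starting from $(\ell_0,\tau_0)=(d,1)$, define $(\ell_t,\tau_t)$ by the recursion in Lemma~\ref{lem:Iter}, and let $T$ be least with $\tau_T\ge\delta^{-2}$. Write $\lambda=\log(1/\delta)$. As $\tau_t=(1+\eps/3)^t$, we have $T\le7\lambda/\eps$ and $\sum_{t\ge0} w(\tau_t)\le4\lambda/\eps$. Also $\ell_{t+1}\ge\ell_t\exp(-2\eps(r+w(\tau_t)))$, because $\eta=o(\eps)$ and $\eps(r+\lambda)=o(1)$. Therefore, for all $t\le T$,
\[
d\ge\ell_t\ge d\exp(-14r\lambda-8\lambda)\ge d\,\delta^{18r}\ge\sqrt d .
\]
So Lemma~\ref{lem:Iter} can be applied $T$ times, and Lemma~\ref{lem:Finish} solves the resulting pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $\alpha=\beta/(3000\,rg\,2^g)$ and $\alpha_1=\beta/(1680(r+1)g\,2^g)$, so that $\alpha<\alpha_1$. Put $D_1=\lceil D\rceil$ and give every edge the list $[D_1]$. Then $G_L$ is $(r+1)$-bounded and bipartite, with parts $A\times[D_1]$ and $(B\times[D_1])\cup E(G)$. Its degrees are at least $(1+D^{-\alpha})D\ge(1+D_1^{-\alpha_1})D_1$ in the first part and at most $D_1$ in the second, and $(G_L,H_L)$ is $(D_1,\alpha_1,\beta)$-bounded. Proposition~\ref{prop:One}, with $r+1$ for $r$, gives an $H_L$-avoiding matching that covers $A\times[D_1]$. Its color classes are $D_1$ edge-disjoint $H$-avoiding $A$-perfect matchings of $G$.
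\end{proof}

\section{Probabilistic Tools}\label{s:Tools}

We use the Chernoff bound in the following standard form; see~\cite[Chapter 1]{DuP}.

\begin{lem}\label{lem:Chernoff}
Let $X$ be a sum of independent random variables with values in $[0,c]$, and let $0<\xi<1$. If $\Expect X\le\mu$, then $\Prob{X>(1+\xi)\mu}\le\exp(-\xi^2\mu/(3c))$. If $\Expect X\ge\mu$, then $\Prob{X<(1-\xi)\mu}\le\exp(-\xi^2\mu/(2c))$.
\end{lem}

All three lemmas use the same form of the Local Lemma of Erd\H{o}s and Lov\'asz.

\begin{lem}\label{lem:LLL}
Consider finitely many events of probability less than $1$, each determined by a specified set of at most $N$ out of a collection of independent trials. Suppose that, for each trial, the events using it have probabilities summing to at most $1/(4N)$. Then with positive probability none of the events occurs.
\end{lem}

\begin{proof}
Write $F\sim E$ if the distinct events $E$ and $F$ share a trial. By the general Local Lemma \cite[Lemma 5.1.1]{AS}, it suffices to find $x_E\in[0,1)$ with $\Prob E\le x_E\prod_{F\sim E}(1-x_F)$ for all $E$. Take $x_E=2\,\Prob E\le 1/2$. Then the product is at least $1-\sum_{F\sim E}x_F\ge1/2$.
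\end{proof}

\section{Proof of the Iteration Lemma}\label{s:Iter}

In this section we prove Lemma~\ref{lem:Iter}. Passing to a subpair, we may assume that each vertex in $A$ has degree exactly $\lceil\ell\rceil$. Write $s,w$ and $s',w'$ for the values of our two functions at $\tau$ and $\tau'$, and put
\[
p:=\eps/\ell,\qquad q:=1-\eps(r+w),\qquad\text{so that}\quad \ell'=(1-\eta)q\ell .
\]
Since $\delta\ge d^{-1/80}$, the hypotheses give
\begin{equation}\label{eq:Sizes}
s,\,1-s\ge\delta/2,\qquad \delta^2\le w\le\log d,\qquad p,\,\eps^2\log d\le\eta=o(\delta\eps),\qquad \eta^2\delta^2\ell\ge d^{1/6}.
\end{equation}

\subsection{The Procedure}

Make each edge \emph{active} independently with probability $p$. An edge $e$ is \emph{blocked} by a vertex $b\in e\cap B$ if some other edge at $b$ is active. It is \emph{blocked} by a configuration $S\ni e$ if all of $S\setminus\{e\}$ is active. Vertices of $A$ do not block. By (G2) and (G3),
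\[
\Prob{e\text{ is blocked}}\le r\ell p+\sum_{S\ni e}p^{|S|-1}\le\eps(r+w)=1-q .
\]
Toss an independent coin for each edge $e$, showing heads with probability $q/\Prob{e\text{ is not blocked}}$. The activations and the coins are our trials. We say that
\begin{itemize}
\item $e$ is \emph{free} if it is not blocked and its coin shows heads, which has probability exactly $q$;
\item $e$ is \emph{selected} if it is free and active;
\item $e$ \emph{survives} if it is free and no edge at its vertex in $A$ is selected.
\end{itemize}
In particular, a surviving edge is inactive. Let $M$ be the set of selected edges, let $A'$ be the set of vertices of $A$ not covered by $M$, and let $G'=(A',B)$ consist of the surviving edges. Put
\[
E(H'):=\{S\setminus M:\ S\in E(H),\ S\subseteq M\cup E(G')\}.
\]
If one of these sets had size at most one, then $S$ would block one of its own edges, although all of them are free. So $(G',H')$ is a pair. Its incidence graph is isomorphic to a subgraph of $I$, and hence has no short cycle.

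Suppose that $M'$ is an $H'$-avoiding $A'$-perfect matching of $G'$. Then $M\cup M'$ covers $A$, and it is $H$-avoiding by the definition of $H'$. No two of its edges share a vertex of $B$: they cannot both lie in $M'$, and if one is in $M$ then the other is blocked. Keeping one edge at each vertex of $A$ therefore solves $(G,H)$. It remains to show that $(G',H')$ satisfies (G1)--(G3) for $(\ell',\tau')$ with positive probability.

\subsection{Bad Events}

For an edge $f$, let $Y_f=2/\ell'$ if $f$ survives, $Y_f=1$ if $f$ is selected, and $Y_f=0$ otherwise. For $e\in S\in E(H)$, let
\[
X_{e,S}:=\prod_{f\in S\setminus\{e\}}Y_f ,
\]
except that $X_{e,S}:=0$ if all of $S\setminus\{e\}$ is selected. Thus $0\le X_{e,S}\le2/\ell'$. If $e$ survives, then its sum in (G3) for $(G',H')$ and $\ell'$ is $\sum_{S\ni e}X_{e,S}$. The bad events are as follows.
\begin{itemize}
\item For $a\in A$, the event $\mathcal B_a$ is that fewer than $\ell'$ edges at $a$ are free.
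\item For $b\in B$, the event $\mathcal B_b$ is that more than $s'\ell'$ edges at $b$ survive.
\item For $e\in E(G)$, the event $\mathcal B_e$ is that $e$ is inactive and $\sum_{S\ni e}X_{e,S}>w'$.
\end{itemize}
Every free edge at a vertex of $A'$ survives. So if no bad event occurs, then $(G',H')$ is $(\ell',\tau')$-good.

\subsection{Independence}

\begin{claim}\label{cl:Indep}
The following hold for all $a\in A$, $b\in B$ and $e\in E(G)$.
\begin{itemize}
\item[(i)] The events ``$f$ is active'' and ``$f$ is free'', for all $f\ni a$, are mutually independent.
\item[(ii)] Given that no edge at $b$ is active, the events ``$f$ survives'', for $f\ni b$, are mutually independent.
\item[(iii)] Given that $e$ is inactive, the variables $Y_f$, for the edges $f\ne e$ that share a configuration with $e$, are mutually independent.
\end{itemize}
\end{claim}

\begin{proof}
Let $x$ be $a$, $b$ or $e$, respectively. The nodes of $I$ within distance $6$ of $x$ induce a tree, which we root at $x$. Each edge $f$ in question has depth $1$ or $2$, and its parent is $a$, $b$, or a configuration containing $e$. This parent does not block $f$: in (i) it lies in $A$, and in (ii) and (iii) the conditioning prevents it. Hence the coin of $f$ and the activations of its grandchildren decide whether $f$ is free. This proves (i).

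In (ii) and (iii), the vertex of $f$ in $A$ is a child of $f$. So the trials at $f$, at its grandchildren, and at their grandchildren decide whether $f$ survives and whether it is selected. These nodes have depth at most $6$, and they form disjoint sets for different $f$. The conditioning merely fixes some activations, so the trials remain independent.
\end{proof}

\subsection{Expectations and Concentrations}

By Claim~\ref{cl:Indep}(i) and~\eqref{eq:Sizes}, every edge $f$ satisfies
\begin{equation}\label{eq:Survive}
\Prob{f\text{ survives}}=q(1-p)(1-pq)^{\lceil\ell\rceil-1}\le q\exp(-\eps q)=\frac{\ell'}{\ell}\bigl(1-\eps+O(\eta)\bigr).
\end{equation}
Conditioning on an event $\mathcal N$ increases this probability by a factor of at most $1/\Prob{\mathcal N}$. We now bound each bad event using Lemma~\ref{lem:Chernoff} with $\xi=\eta$.

\medskip\noindent\textbf{Vertices of $A$.} The number of free edges at $a$ is binomial with mean at least $q\ell=\ell'/(1-\eta)$. Hence $\Prob{\mathcal B_a}\le\exp(-\Omega(\eta^2\ell))$.

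\medskip\noindent\textbf{Vertices of $B$.} If an edge at $b$ is active, then it does not survive and all other edges at $b$ are blocked, so $\mathcal B_b$ fails. We may therefore condition on no edge at $b$ being active, which has probability at least $1-\eps s$. By Claim~\ref{cl:Indep}(ii) and~\eqref{eq:Survive}, the number of surviving edges at $b$ is then a sum of independent indicators with mean at most
\[
s\ell'\cdot\frac{1-\eps+O(\eta)}{1-\eps s}=s\ell'\bigl(1-(1-s)\eps+O(\eta)\bigr)\le\frac{s'\ell'}{1+\eta}.
\]
The inequality holds because $s'=s/(1+(1-s)\eps/3)$ and $\eta=o((1-s)\eps)$. Hence $\Prob{\mathcal B_b}\le\exp(-\Omega(\eta^2\delta\ell))$.

\medskip\noindent\textbf{Edges.} Condition on $e$ being inactive. Any other edge $f$ is selected with probability at most $p=(2/\ell)(\eps/2)$, so~\eqref{eq:Survive} gives
\[
\Expect{Y_f}\le\frac2\ell\cdot\frac{1-\eps+O(\eta)}{1-p}+p=\frac2\ell\Bigl(1-\frac\eps2+O(\eta)\Bigr)\le\frac2\ell\Bigl(1-\frac{2\eps}5\Bigr).
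\]
Two configurations containing $e$ have no other common edge, since $I$ has no $4$-cycle. By Claim~\ref{cl:Indep}(iii), the variables $X_{e,S}$ are therefore independent, and
\[
\sum_{S\ni e}\Expect{X_{e,S}}\le\sum_{S\ni e}\ \prod_{f\in S\setminus\{e\}}\Expect{Y_f}\le\Bigl(1-\frac{2\eps}5\Bigr)w\le\frac{w'}{1+\eta},
\]
where we used (G3) and $w'=w/(1+\eps/3)$. Taking $c=2/\ell'$, we get $\Prob{\mathcal B_e}\le\exp(-\Omega(\eta^2\delta^2\ell))$.

\subsection{Applying the Local Lemma}

By~\eqref{eq:Sizes}, each bad event has probability at most $\exp(-d^{1/10})$. The event $\mathcal B_x$ is determined by the trials within distance $6$ of $x$ in $I$. By (G3), an edge lies in at most $wd^{g-1}$ configurations, so $I$ has maximum degree at most $d^g$. Thus each event uses at most $d^{7g}$ trials, and each trial is used by at most $d^{7g}$ events. Lemma~\ref{lem:LLL} applies with $N=d^{7g}$, and Lemma~\ref{lem:Iter} follows. \qed

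\section{Proof of the Finishing Lemma}\label{s:Finish}

\begin{proof}[Proof of Lemma~\ref{lem:Finish}]
As $\tau\ge\delta^{-2}$, both $s(\tau)$ and $w(\tau)$ are at most $\delta$. Let each $a\in A$ independently pick one of its edges uniformly at random, so that any given edge is picked with probability at most $1/\ell$. The bad events are that two given intersecting edges with different vertices in $A$ are both picked, or that a given configuration is picked entirely. Each uses at most $g$ trials. The events using the trial at $a$ have probabilities summing to at most
\[
\sum_{e\ni a}\Prob{e\text{ is picked}}\Bigl(r\delta\ell\cdot\frac1\ell+\sum_{S\ni e}\ell^{-(|S|-1)}\Bigr)\le(r+1)\delta\le\frac1{4g}.
\]
By Lemma~\ref{lem:LLL}, some outcome avoids all of them, and the picked edges then solve the pair.
\end{proof}

\section{Proof of the Sparsification Lemma}\label{s:Sparse}

We begin by counting cycles. Write a short cycle of $I$ as $e_1x_1e_2x_2\dots e_kx_k$, where $2\le k\le6$, the $e_i$ are edges, the $x_i$ are links, and indices are taken modulo $k$. Its $i$th \emph{piece} is the set of edges
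\[
P_i:=\begin{cases}x_i&\text{if $x_i$ is a configuration,}\\ \{e_i,e_{i+1}\}&\text{if $x_i$ is a vertex.}\end{cases}
\]
Its \emph{support} is $P_1\cup\dots\cup P_k$, which has at most $6g$ elements. Call the cycle \emph{clean} if $k=2$, or if $P_{i-1}\cap P_i=\{e_i\}$ for all $i$ and nonconsecutive pieces are disjoint.

A shortest cycle is always clean. Indeed, if $k\ge3$ and the condition fails, then some edge is adjacent to two links of the cycle without lying between them on it. This gives a chord, or a path of length two between these links, and in either case a shorter cycle. Consequently, if $W\subseteq E(G)$ contains the support of no clean short cycle, then the subpair induced by $W$ has no short cycle at all.

\begin{lem}\label{lem:Cycles}
Let $(G,H)$ be a $(D,1,\beta)$-bounded pair in which $G$ has maximum degree at most $2D$ and no configuration contains another. For each $j$, any edge $f$ lies in $O(D^{j-1-\beta}\log^5D)$ sets of size $j$ that are supports of clean short cycles.
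\end{lem}

\begin{proof}
Fix $k$, the sizes of the pieces, and which links are vertices; there are $O(1)$ possibilities. Label the cycle so that $f\in P_1$. By (C2) and the degree bound,
\begin{equation}\label{eq:Piece}
\text{there are $O(D^{i-1}\log D)$ choices for a piece of size $i$ through a given edge.}
\end{equation}

First let $k=2$. A configuration is a matching, so $x_1$ and $x_2$ are both vertices or both configurations. In the former case $j=2$, and (C1) leaves $O(D^{1-\beta})$ choices for the other edge. In the latter case, choose $P_1$ by~\eqref{eq:Piece} and then its subset $P_1\cap P_2$, which has at least two elements and is not all of $P_2$. By (C3), there are at most $D^{|P_2\setminus P_1|-\beta}$ choices for $P_2$, and the bound follows.

Now let $k\ge3$, so that $j=\sum_i(|P_i|-1)$. Once $P_i$ is known, there are $O(1)$ choices for $e_i$ and $e_{i+1}$. Suppose that $|P_m|\ge3$ for some $m\ge2$. Choose $P_1,\dots,P_{m-1}$ and then $P_k,\dots,P_{m+1}$, in this order, by~\eqref{eq:Piece}. The configuration $P_m$ contains the two known edges $e_m$ and $e_{m+1}$, so (C3) leaves at most $D^{|P_m|-2-\beta}$ choices for it. The exponents of $D$ add up to $j-1-\beta$.

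Otherwise $P_2,\dots,P_k$ all have size two. Choose $P_1,\dots,P_{k-2}$ by~\eqref{eq:Piece}, in $O(D^{j-2}\log^4D)$ ways. Only $e_k$ is left, and it is joined to the distinct known edges $e_{k-1}$ and $e_1$ by the distinct links $x_{k-1}$ and $x_k$. There are $O(D^{1-\beta})$ choices for it: by (C1) if both links are vertices, by (C5) if both are configurations, and by (C4) otherwise. In the last case the vertex lies in $e_k$, and hence not in the other edge of the configuration, as (C4) requires.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Sparse}]
Our choice of constants gives $\log(1/\delta)=6\cdot2^g\alpha\log D$, and in particular $D^{-\alpha}\ge4\delta$. Passing to a subpair, we may assume that each vertex in $A$ has degree $\lceil(1+4\delta)D\rceil\le2D$. Form $W$ by keeping each edge independently with probability
\[
p:=\frac{d}{(1+2\delta)D}.
\]
We apply Lemma~\ref{lem:LLL} with $N=2D$ to three kinds of bad events. For each kind, we show that the events using the trial at a fixed edge $f$ have probabilities summing to $o(1/D)$.

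\medskip\noindent\textbf{Bad events for cycles.} For each set $Z$ that is the support of a clean short cycle, we forbid $Z\subseteq W$. This event uses at most $6g$ trials. By Lemma~\ref{lem:Cycles}, the sum for $f$ is
\[
\sum_{j\le6g}O\bigl(p^jD^{j-1-\beta}\log^5D\bigr)=O\bigl(d^{6g}D^{-1-\beta}\log^5D\bigr)=O\bigl(D^{-1-\beta/7}\log^5D\bigr).
\]

\noindent\textbf{Bad events for (G1) and (G2).} We forbid a vertex of $A$ to keep fewer than $d$ edges, and a vertex of $B$ to keep more than $d/(1+\delta)$. The expected numbers are at least $(1+\delta)d$ and at most $d/(1+2\delta)$, respectively. By Lemma~\ref{lem:Chernoff} with $\xi=\delta/2$, each of these events has probability $\exp(-\Omega(\delta^2d))\le\exp(-\sqrt d)$. Each uses at most $2D$ trials, and at most $r$ of them use $f$.

\medskip\noindent\textbf{Bad events for (G3).} For $2\le i\le g$, let $k_i:=\lceil6\alpha d^{i-1}\log D\rceil\ge d$. For each edge $e$, and each family of $k_i$ configurations of size $i$ that pairwise intersect exactly in $e$, we forbid that all their edges other than $e$ are kept. This event uses at most $gk_g\le D$ trials. By (C2) and the inequality $k!\ge(k/3)^k$, the events with given $e$ and $i$ have probabilities summing to at most
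\[
\frac{(\alpha D^{i-1}\log D\cdot p^{i-1})^{k_i}}{k_i!}\le\frac{(k_i/6)^{k_i}}{k_i!}\le2^{-k_i}\le2^{-d}.
\]
Such an event can use $f$ only if $e$ shares a configuration with $f$, which is true of at most $D^g$ edges $e$. So the sum for $f$ is at most $gD^g2^{-d}$.

\medskip\noindent\textbf{Applying the Local Lemma.} As $d$ is a fixed power of $D$, all three sums are $o(1/D)$. Hence some $W$ avoids every bad event. The subpair that it induces has no short cycle and satisfies (G1) and (G2) for $(d,1)$. Since it has no $4$-cycle, its configurations through an edge $e$ pairwise intersect exactly in $e$, so fewer than $k_i$ of them have size $i$. The sum in (G3) is therefore at most
\[
\sum_{i=2}^g6\alpha d^{i-1}\log D\cdot(2/d)^{i-1}\le6\cdot2^g\alpha\log D=w(1).
\]
Thus the subpair is $(d,1)$-good.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi. Extremal uncrowded hypergraphs. \emph{J. Combin. Theory Ser. A} 32 (1982).

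\bibitem{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}, 4th edition. Wiley, 2016.

\bibitem{BW19} T.~Bohman and L.~Warnke. Large girth approximate Steiner triple systems. \emph{J. London Math. Soc.} 100 (2019).

\bibitem{DP} M.~Delcourt and L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981.

\bibitem{DP24} M.~Delcourt and L.~Postle. Proof of the High Girth Existence Conjecture via refined absorption. arXiv:2402.17856.

\bibitem{DuP} D.~Dubhashi and A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.

\bibitem{DLR} R.~Duke, H.~Lefmann, and V.~R\"odl. On uncrowded hypergraphs. \emph{Random Structures Algorithms} 6 (1995).

\bibitem{E73} P.~Erd\H{o}s. Problems and results in combinatorial analysis. In \emph{Colloquio Internazionale sulle Teorie Combinatorie} (Rome, 1973).

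\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990).

\bibitem{FKP} F.~Foucaud, M.~Krivelevich, and G.~Perarnau. Large subgraphs without short cycles. \emph{SIAM J. Discrete Math.} 29 (2015).

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, and L.~Lichev. Conflict-free hypergraph matchings. arXiv:2205.05564.

\bibitem{GKLO20} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus. On a conjecture of Erd\H{o}s on locally sparse Steiner triple systems. \emph{Combinatorica} 40 (2020).

\bibitem{JMS} F.~Joos, D.~Mubayi, and Z.~Smith. Conflict-free hypergraph matchings and coverings. arXiv:2407.18144.

\bibitem{K96} J.~Kahn. Asymptotically good list-colorings. \emph{J. Combin. Theory Ser. A} 73 (1996).

\bibitem{Kun} G.~Kun. Expanders have a spanning Lipschitz subgraph with large girth. arXiv:1303.4982.

\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney, and M.~Simkin. High-girth Steiner triple systems. \emph{Ann. of Math.} 200 (2024).

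\bibitem{LS} P.-S.~Loh and B.~Sudakov. Independent transversals in locally sparse graphs. \emph{J. Combin. Theory Ser. B} 97 (2007).

\bibitem{MR} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{R85} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6 (1985).

\bibitem{S95} J.~Spencer. Asymptotic packing via a branching process. \emph{Random Structures Algorithms} 7 (1995).

\end{thebibliography}

\end{document}
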